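\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Matrix invariants at finite $N$ and the cohomology of the noncommutative BV-differential.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I show that the noncommutative Batalin-Vilkovisky complex is a direct sum of subcomplexes, of which the first $N+1$ form the invariant de Rham complex of $gl(N|N)$ or $q(N)$ supermatrices. This extends Barannikov's stable identification to all $N$ and all degrees. I then determine the cohomology of every summand. The total cohomology, previously stated to be zero, is infinite-dimensional. Outside one family of cases, where the answer is an explicit Koszul complex, it is given by a closed formula of Rogers-Ramanujan type.
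\end{abstract}

Invariant theory turns products of cyclic words into functions of matrices. Barannikov \cite{B} used this to realize the noncommutative Batalin-Vilkovisky operator $\Delta$ of \cite{B1}, whose master equation defines the quantum $A_\infty$-algebras. The operator acts on the algebra $F$ of products of cyclic words built from a super vector space $V$ with a scalar product. His main result \cite[Theorems 4 and 14]{B} concerns the degrees $n\leq N$. There it identifies $(F,\Delta)$ with the invariant part of the BV complex of $gl(N|N)\otimes\Pi V$ if the scalar product is odd, and of $q(N)\otimes\Pi V$ if it is even. These BV complexes are de Rham complexes of affine spaces, and \cite[Theorems 8 and 17]{B} conclude that $\Delta$ is acyclic.

That conclusion is not correct. In degree two $\Delta$ produces only multiples of the trace of the identity matrix, which is zero, so $1$ is not exact. If $V$ is even and one-dimensional, then $F$ is purely even and $\Delta=0$. The argument of \cite{B} breaks down because taking invariants under these supergroups is not an exact functor. The purpose of this paper is to find the actual cohomology.

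My first step is to remove the restriction on the degrees. I prove that $F=\oplus_{m\geq0}F^{(m)}$ as a complex, and that the invariant matrix complex of rank $N$ is exactly $\oplus_{m\leq N}F^{(m)}$. All the cohomology, stable or not, is therefore counted by the series
\[
P(y,u)=\sum_{m,n}\dim H_n(F^{(m)},\Delta)\,y^mu^n ,
\]
where $n$ is the number of letters.

In the odd scalar product case I allow the empty cyclic word to take any scalar value $t$. The complex of \cite{B} corresponds to $t=0$. For $\dim V=(r|r)$ and $t\in\mathbb Z$ the main theorem gives
\begin{equation}
P(y,u)=\prod_{i\geq1}(1+yu^{4i-2})\sum_{j\geq0}\frac{y^j\,u^{r(2j+|t|)^2}}{(1-u^4)(1-u^8)\cdots(1-u^{4j})}. \label{Podd}
\end{equation}
For $t\notin\mathbb Z$, and only then, the complex is acyclic. In the even scalar product case, if $V$ has total dimension $r$ and $V_0\neq0$, it gives
\begin{equation}
P(y,u)=\prod_{i\geq1}(1+yu^{2i})\sum_{j\geq0}\frac{y^j\,u^{rj^2}}{(1-u^2)(1-u^4)\cdots(1-u^{2j})}. \label{Peven}
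\end{equation}
There remains the case of a purely odd $V$, which corresponds to Schedler's necklace Lie bialgebra \cite{Sc} of a one-vertex quiver. Here I identify the cohomology with that of an explicit Koszul complex of symmetric polynomials, and show that it is infinite-dimensional. I do not have a closed formula for its Betti numbers.

The trace map of \cite{B} was developed further by Ginot, Gwilliam, Hamilton and Zeinalian \cite{GGHZ}, who keep the empty word as a parameter, and by Perry and Pulmann \cite{PP}, who treat quivers. The kernel of the trace map is known from the work of Berele, Regev \cite{BR} and Sergeev \cite{S}. For $gl$ these kernels correspond to the tensor ideals of Deligne's category \cite{C}. I know of no earlier splitting of the BV complex or computation of its cohomology.

The paper has five sections. The splitting is proved in section \ref{secF}. Section \ref{secExt} computes the extensions between polynomial modules, and section \ref{secRes} uses them to resolve the dual of $F^{(m)}$ by equivariant complexes of ranks at most $m$. In section \ref{secPf} each equivariant complex is reduced to the multiples of a single cocycle of Mathai-Quillen type. The cohomology is read off in section \ref{secH}.

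\emph{Notations}. The field $k$ is algebraically closed of characteristic zero. The super vector space $V=V_0\oplus V_1$ is non-zero and finite-dimensional, with a non-degenerate supersymmetric scalar product $l$. I speak of the \emph{odd case} and the \emph{even case} according to the parity of $l$. The number $r$ is as in (\ref{Podd}) and (\ref{Peven}). Modules over supergroups are rational, invariants may be even or odd, and modules are not distinguished from their parity shifts. Duals of graded spaces are graded duals. The underlying algebraic group of a supergroup $G$ is $G_{ev}$. I write $R_j=k[z_1,\ldots,z_j]^{\mathbb S_j}$, with $R_j=0$ for $j<0$.

\section{The vector space $F$ at finite $N$.\label{secF}}

Put $W=V$ in the odd case and $W=\Pi V$ in the even case. The space $F=\oplus F_n$ is the free supercommutative algebra on the non-empty cyclic words in $W$, the parity of a word being reversed in the even case. The operator $\Delta:F_n\to F_{n-2}$ is the sum, over all pairs of letters $a,b$, of the operations
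\[
(aw)^c(bw')^c\mapsto\pm l(a,b)(ww')^c,\qquad (awbw')^c\mapsto\pm l(a,b)(w)^c(w')^c .
\]
An empty cyclic word is replaced by $t$ in the odd case and by $0$ in the even case. The signs and the normalization are those given by the matrix realization below. Until section \ref{secNonint} I assume $t\in\mathbb Z$.

Let $N\geq0$. In the odd case put
\[
U_N=k^{a|b},\quad a-b=t,\quad\min(a,b)=N,\qquad\g_N=gl(U_N),\quad G_N=GL(U_N).
\]
In the even case $U_N=k^{N|N}$ has an odd involution $p$, the algebra $\g_N=q(N)$ is the supercommutant of $p$, and $G_N=GQ(N)$ is the corresponding supergroup. Consider the mutually dual $G_N$-modules
\[
C_N=S(\g_N^*\otimes W),\qquad D_N=S(\g_N\otimes W^*),
\]
with homogeneous components $C_{N,n}$ and $D_{N,n}$. The trace form on $\g_N$ and the product $l$ define an odd invariant non-degenerate element $\omega\in D_{N,2}$. For suitable even generators $v_i$ and odd generators $\theta_i$ of $D_N$,
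\begin{equation}
\omega=\sum_{i=1}^{e_N}v_i\theta_i,\qquad
e_N=\begin{cases}r(2N+|t|)^2&\text{in the odd case,}\\ rN^2&\text{in the even case.}\end{cases}\label{omega}
\end{equation}
The matrix BV operator $\Delta$ on $C_N$ is the transpose of the multiplication by $\omega$.

Let $\mu_N:F\to C_N^{G_N}$ be the algebra map sending a cyclic word to the supertrace, respectively the odd trace, of the corresponding product of matrices. By \cite{B} it is bijective in any fixed degree for large $N$, and it commutes with $\Delta$. The size of $U_N$ enters the computation of $\Delta\mu_N$ in \cite{B} only through the trace of the identity. So $\mu_N$ commutes with $\Delta$ for every $N$ and $t$; see also \cite{PP}.

Let $\mathcal A_n$ be $k[\mathbb S_n]$ in the odd case. In the even case let it be the Sergeev algebra, generated by $\mathbb S_n$ and Clifford generators $p_1,\ldots,p_n$. It is a semisimple superalgebra acting on $U_N^{\otimes n}$. Its primitive even central idempotents $\epsilon_\lambda$ are indexed by the partitions of $n$, which are strict in the even case. Put
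\[
\rk\lambda=\begin{cases}\#\{(i,j)\in\lambda:\ i-j=t\}&\text{in the odd case,}\\ \text{the number of parts of }\lambda&\text{in the even case,}\end{cases}
\]
where $(i,j)$ is the box in row $i$ and column $j$. I use the following classical facts, see \cite{BR}, \cite{S} and \cite[Chapters 2 and 3]{CW}.

\begin{itemize}
\item[(P1)] The $G_N$-module $U_N^{\otimes n}$ is semisimple, and $\mathcal A_n$ maps onto its endomorphism algebra. The summand $\epsilon_\lambda U_N^{\otimes n}$ is non-zero exactly when $\rk\lambda\leq N$. It is then a multiple of a simple module $L_\lambda$, and these modules are pairwise distinct.
\item[(P2)] Every constituent $L_\lambda$ of $U_N\otimes L_\nu$ has $\lambda\supset\nu$. The module $L_\lambda$ is a direct summand of $S^{\lambda_1}U_N\otimes L_{(\lambda_2,\lambda_3,\ldots)}$. The coordinate of any weight of $L_\lambda$ corresponding to the first even basis vector is at most $\lambda_1$.
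\item[(P3)] If $\rk\lambda=N$, then the highest weight of $L_\lambda$ is typical (for $q(N)$, in the strong sense that $\lambda_i+\lambda_j\neq0$ for all $i,j$). No other simple module has the same central character.
\end{itemize}

The subspace $\g_N^{\otimes n}\subset\End(U_N^{\otimes n})$ is the whole space in the odd case, and the supercommutant of the $p_i$ in the even case. Left multiplication by $\sum_{\rk\lambda=m}\epsilon_\lambda$ preserves this subspace and commutes with conjugation by $G_N$ and by $\mathbb S_n$. It therefore defines a projector on
\[
D_{N,n}=(\g_N^{\otimes n}\otimes W^{*\otimes n})_{\mathbb S_n}.
\]
This gives a decomposition of $G_N$-modules $D_N=\oplus_{m\leq N}D_N^{(m)}$, and the dual decomposition $C_N=\oplus_{m\leq N}C_N^{(m)}$. Since $\g_N$ is a direct summand of $\End(U_N)$,
\begin{equation}
\begin{gathered}
D^{(m)}_{N,n}\text{ is a direct summand of a sum of modules }\Hom(L_\eta,L_\lambda)\\
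\text{with }|\eta|=|\lambda|=n\text{ and }\rk\lambda=m.
\end{gathered}\label{summand}
\end{equation}

Write $U_N=k^{1|1}\oplus U_{N-1}$. Let $\rho:\g_N\to\g_{N-1}$ be the projection to the diagonal block, and denote the induced algebra map $D_N\to D_{N-1}$ by the same letter. It commutes with the projectors and sends $\omega$ to $\omega$.

By (P1), the invariants in $\g_N^{\otimes n}$ are the elements of $\oplus_{\rk\lambda\leq N}\epsilon_\lambda\mathcal A_n$, subject in the even case to supercommuting with the $p_i$. On them $\rho$ simply discards the blocks with $\rk\lambda=N$. Hence $\rho$ identifies all the spaces $(D_N^{(m)})^{G_N}$, $N\geq m$, with a single graded space $K^{(m)}$.

The trace form identifies $\g_N^*$ with $\g_N$ up to parity, and turns restriction of functions into $\rho$. So restriction likewise identifies the spaces $(C_N^{(m)})^{G_N}$, $N\geq m$. As it takes $\mu_N$ to $\mu_{N-1}$, these spaces define a decomposition $F=\oplus_mF^{(m)}$, and
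\begin{equation}
\mu_N\text{ is onto},\qquad\ker\mu_N=\oplus_{m>N}F^{(m)}.\label{ker}
\end{equation}

\begin{theorem}\label{split}
Each $F^{(m)}$ is a subcomplex of $(F,\Delta)$. For every $N\geq0$ the map $\mu_N$ restricts to an isomorphism of complexes
\[
\oplus_{m\leq N}F^{(m)}\simeq C_N^{G_N}.
\]
\end{theorem}

\begin{proof}
The map $\mu_{m-1}$ commutes with $\Delta$, so (\ref{ker}) gives $\Delta F^{(m)}\subset\oplus_{j\geq m}F^{(j)}$.

For the opposite inclusion, let $G_N$ act on $D_N$ through left multiplication on $\g_N$. For this action $D_N^{(j)}$ is the sum of the isotypic components $L_\lambda$ with $\rk\lambda=j$, and $D_{N,1}$ is a multiple of $U_N$. The function $\rk$ is monotone under inclusion of diagrams. Thus (P2) shows that $\oplus_{j>m}D_N^{(j)}$ is an ideal, and in particular it is stable under $\omega$. Its annihilator $\oplus_{j\leq m}C_N^{(j)}$ is then stable under $\Delta$. Taking $N$ large I get $\Delta F^{(m)}\subset\oplus_{j\leq m}F^{(j)}$.

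The last assertion now follows from (\ref{ker}).
\end{proof}

\section{Extensions between polynomial modules.\label{secExt}}

Let $G=G_N$, $\g=\g_N$ and $U=U_N$. For a $G$-module $M$, let $\mathcal C(G,M)$ be the space of $G_{ev}$-equivariant polynomial maps $f:\g_{\bar1}\to M$. It is graded by the degree of $f$ and has the differential
\[
(df)(x)=x\cdot f(x).
\]
This is the relative cochain complex of $(\g,\g_{\bar0})$, and it computes $H^*(G,M)$, see \cite{BKN}.

The complex is linear over $\mathcal C(G,k)=k[\g_{\bar1}]^{G_{ev}}=R_N$. In the odd case the $z_i$ are the eigenvalues of $x^2$ on the smaller homogeneous component of $U$. In the even case they are the eigenvalues of $x$, viewed as an $N\times N$ matrix.

For $j\leq N$, let $R_N\to R_j$ be the surjection which sets $N-j$ variables to zero. I say that $M$ has \emph{type $j$} if the multiplication map $R_N\otimes M^G\to H^*(G,M)$ factors through an isomorphism
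\[
R_j\otimes M^G\simeq H^*(G,M).
\]
This property passes to direct sums and direct summands.

The following lemma is an instance of the Borel-Weil-Bott method for supergroups, which goes back to Penkov \cite{P}. Suppose that $U=k^{a|b}$ with $a\geq b$ and $a\geq1$. Write $U=U''\oplus U'$, where $U''$ is spanned by the first even basis vector, together with its image under $p$ in the even case. Let $G'\subset G$ be $GL(U')$, respectively $GQ(U')$. Let $\tau$ be the central one-parameter subgroup of $G'$ which rescales $U'$.

\begin{lemma}\label{reduce}
Let $j\geq1$, and let $M$ be a finite-dimensional $G$-module. Assume that the scalar matrices act on $M$ with weight $-j$, and that all $\tau$-weights of $M$ are non-positive. Then there is a graded isomorphism
\[
H^*(G,S^jU\otimes M)\simeq H^*(G',M^\tau).
\]
It is $R_N$-linear, where $R_N$ acts on the right hand side by restriction to $G'$.
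\end{lemma}

\begin{proof}
Let $Y$ be the complement of the origin in the affine superspace $U^*$, and let $\alpha\in Y$ be the first even coordinate covector. The stabilizer of $\alpha$ is $P=G'\ltimes J$, where $J$ is the vector supergroup with Lie algebra $\g\cap\Hom(U'',U')$. The orbit map $G\to Y$ has a section over each of the $a$ standard charts, so $Y=G/P$. As for algebraic groups (see \cite{Z}), the derived functors of induction are given by sheaf cohomology, and there is a spectral sequence
\[
H^*(G,H^i(Y,\mathcal O)\otimes M)\Rightarrow H^*(P,M).
\]

The scalar matrices are central, so only the part of $H^i(Y,\mathcal O)$ of degree $j$ contributes. Compute it by the \v Cech complex of the standard charts. Apart from $S(U)\subset H^0(Y,\mathcal O)$, the cohomology is spanned by the monomials in which all $a$ even coordinates have negative exponents. There are only $b$ odd coordinates, so such monomials have degree at most $b-a\leq0$. The part of degree $j$ is therefore $S^jU\subset H^0$. Hence restriction to $P$, followed by evaluation at $\alpha$, is an isomorphism
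\[
H^*(G,S^jU\otimes M)\simeq H^*(P,M).
\]

Next use the Hochschild-Serre spectral sequence (see \cite{D})
\[
H^*(G',H^i(J,M))\Rightarrow H^*(P,M).
\]
Only the part of $H^i(J,M)$ of $\tau$-weight zero contributes. The Lie algebra of $J$ has $\tau$-weight $1$. So the normalized $i$-cochains of $J$ with values in $M$ have $\tau$-weights at most $-i$, and $J$ acts trivially on $M^\tau$. It follows that inflation $H^*(G',M^\tau)\to H^*(P,M)$ is bijective. Restriction to $G'$ is its inverse.

The composite isomorphism is induced by restricting polynomial maps to $\g'_{\bar1}$ and applying a $G'$-map to their values. It is therefore $R_N$-linear.
\end{proof}

\begin{proposition}\label{ext}
If $L_\eta$ and $L_\lambda$ are non-zero and $|\eta|=|\lambda|$, then $\Hom(L_\eta,L_\lambda)$ has type $N-\rk\lambda$.
\end{proposition}

\begin{proof}
I use induction on $|\lambda|$, for all $N$ and $t$ at once. For $|\lambda|=0$ the statement is $H^*(G,k)=R_N$. Let $|\lambda|>0$. In the odd case, replacing $U$ by $\Pi U$ transposes the partitions, changes the sign of $t$, and preserves $N$ and $\rk$. So I may assume $a\geq b$.

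Suppose first that $\eta_1\leq\lambda_1$. Put $j=\lambda_1$, $\nu=(\lambda_2,\lambda_3,\ldots)$ and $M=\Hom(L_\eta,L_\nu)$. The scalars act on $M$ with weight $-j$. The $\tau$-weights of $L_\nu$ are at most $|\nu|$. By (P2), those of $L_\eta$ are at least $|\eta|-\eta_1\geq|\nu|$. Thus Lemma \ref{reduce} applies, and $M^\tau=\Hom(M_1,M_2)$, where $M_1\subset L_\eta$ and $M_2\subset L_\nu$ are the subspaces of $\tau$-weight $|\nu|$.

As a $G'$-module, $M_1$ embeds in a multiple of $U'^{\otimes|\nu|}$, and $M_2$ embeds in $\epsilon_\nu U'^{\otimes|\nu|}$. Let $N'$ and $\rk'$ refer to the group $G'$. If $a>b$, then $N'=N$ and $\rk'\nu=\rk\lambda$. If $a=b$, which includes the even case, then $N'=N-1$ and $\rk'\nu=\rk\lambda-1$. In both cases the induction hypothesis shows that $M^\tau$ has type $N'-\rk'\nu=N-\rk\lambda$.

Restriction to $G'$ induces the standard surjection $R_N\to R_{N'}$. By Lemma \ref{reduce}, the module $S^jU\otimes M$ has type $N-\rk\lambda$ as well. By (P2), $\Hom(L_\eta,L_\lambda)$ is a direct summand of it.

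Suppose now that $\eta_1>\lambda_1$. By the case just treated, $H^*(G,\Hom(L_\lambda,L_\eta))$ is generated by its degree zero part, which vanishes. The contravariant duality defined by transposition of matrices preserves characters, so it fixes the simple modules. It exchanges the two arguments of $\mathrm{Ext}$. Hence $H^*(G,\Hom(L_\eta,L_\lambda))=0$, as required.
\end{proof}

For $gl(a|b)$, the dimensions of the extension groups between simple modules are also governed by Brundan's Kazhdan-Lusztig theory \cite{Br}. What I need below is the $R_N$-module structure, for both families of supergroups.

\begin{corollary}\label{cohD}
Multiplication induces an isomorphism
\[
H^*(G_N,D_N)\simeq\oplus_{j\leq N}R_{N-j}\otimes K^{(j)}.
\]
Moreover, the $G_N$-module $D_N^{(N)}$ is projective.
\end{corollary}

\begin{proof}
The first statement follows from (\ref{summand}) and Proposition \ref{ext}. If $\rk\lambda=N$, the proposition shows that $L_\lambda$ has no self-extensions. By (P3) it has no extensions with other simple modules, so it is projective. Hence so are the modules $L_\lambda\otimes L_\eta^*$ and their direct summands.
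\end{proof}

\section{A resolution of the dual complex.\label{secRes}}

By the proof of Theorem \ref{split}, $D_m^{(m)}$ is an ideal of $D_m$. Multiplication by $\omega$ therefore makes $K^{(m)}=(D_m^{(m)})^{G_m}$ into a complex.

\begin{lemma}\label{dual}
The complex $(K^{(m)},\omega)$ is dual to $(F^{(m)},\Delta)$.
\end{lemma}

\begin{proof}
The supergroup $G=G_m$ is unimodular: $k[G]$ has a non-zero two-sided invariant integral, and every one-sided invariant functional is a multiple of it \cite{MSS}, \cite{Sh}. Averaging with this integral gives a natural map $M_G\to M^G$ from coinvariants to invariants. For $M=k[G]$ it is a non-zero map between one-dimensional spaces. So it is bijective for every injective $M$.

Apply this to the quotient complex $\bar C=C_m/\oplus_{j<m}C_m^{(j)}$. It is dual to $(D_m^{(m)},\omega)$, so its terms are injective by Corollary \ref{cohD}. Averaging gives an isomorphism of complexes $\bar C_G\simeq\bar C^G$, up to the sign of the differential. It remains to note that $\bar C^G=F^{(m)}$ and $(\bar C_G)^*=K^{(m)}$.
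\end{proof}

Put $\mathcal D_N=\mathcal C(G_N,D_N)$. Since $\omega$ is odd and invariant, $d$ anticommutes with the multiplication by $\omega$. I call $d+\omega$ the \emph{equivariant differential}. A map of degree $i$ with values in $D_{N,n}$ is given the \emph{weight} $2i+n$. Then $d+\omega$ raises the weight by $2$. The variables $z_i$ have weight $\kappa$, where $\kappa=4$ in the odd case and $\kappa=2$ in the even case.

Let $\mathfrak h\subset\g_N$ be the copy of $gl(1|1)$ or $q(1)$ acting on the first summand of $U_N=k^{1|1}\oplus U_{N-1}$. For $f\in\mathcal D_N$, $x'\in\mathfrak h_{\bar1}$ and $x''\in(\g_{N-1})_{\bar1}$ put
\[
(\delta f)(x',x'')=\rho f(x'\oplus x'').
\]
The map $\rho$ is equivariant for $\mathfrak h\oplus\g_{N-1}$, with $\mathfrak h$ acting trivially on $D_{N-1}$. So $\delta f$ is an invariant polynomial of $x'$, and I obtain a map
\[
\delta:\mathcal D_N\to k[z]\otimes\mathcal D_{N-1}.
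\]
It preserves the weight and commutes with $d$ and $\omega$. On $R_N$ it is the inclusion $R_N\subset k[z]\otimes R_{N-1}$. I put $\delta=0$ on $\mathcal D_0$. Define
\[
\mathcal K_m=\bigoplus_{s=0}^m\Lambda^s(k[z])\otimes\mathcal D_{m-s},\qquad
\partial(\beta\otimes f)=\sum_i(\beta\wedge z^i)\otimes f_i,
\]
where $\delta f=\sum_iz^i\otimes f_i$.

The result of applying $\delta$ twice is symmetric in the two new variables, because $f$ is equivariant under the permutation of two blocks $k^{1|1}$. Hence $\partial^2=0$, and $\mathcal K_m$ is a complex with the differential $\partial+(-1)^s(d+\omega)$. Give the exterior generator $z^i$ the weight $\kappa i+2$. Then this differential raises the weight by $2$. Each weight space is finite-dimensional, so all the spectral sequences below converge.

The same formula for $\partial$ defines the complex
\[
\mathcal R_j=\bigoplus_{s=0}^j\Lambda^s(k[z])\otimes R_{j-s}.
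\]
Since $R_i=(k[z]^{\otimes i})^{\mathbb S_i}$, this is the standard Koszul complex of the vector space $k[z]$. It is acyclic for $j>0$, and $\mathcal R_0=k$.

\begin{proposition}\label{resolution}
The inclusion of constant maps $K^{(m)}\subset\mathcal D_m\subset\mathcal K_m$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The subspace $K^{(m)}$ is killed by $d$, and it is killed by $\partial$ because $D_{m-1}^{(m)}=0$. So it is a subcomplex.

Filter by the degree $n$ in $D_{m-s}$. This removes $\omega$ from the differential, and it suffices to treat each $n$ separately. By Corollary \ref{cohD} the cohomology with respect to $d$ is
\[
\bigoplus_{s,j}\Lambda^s(k[z])\otimes R_{m-s-j}\otimes K_n^{(j)}=\bigoplus_{j\leq m}\mathcal R_{m-j}\otimes K_n^{(j)}.
\]
For $f\in R_N$ and $c\in K^{(j)}$ one has $\delta(fc)=\delta(f)\rho(c)$. Here $\rho(c)=c$ if $j<N$, and $\rho(c)=0$ if $j=N$. Also, $\delta$ commutes with setting variables to zero. So $\partial$ induces the Koszul differential on each $\mathcal R_{m-j}$. Only the term $j=m$ survives, and it is $K_n^{(m)}$.
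\end{proof}

\section{Equivariant differential and the Pfaffian.\label{secPf}}

I use the generators (\ref{omega}). An element $x\in(\g_N)_{\bar1}$ acts on $D_N$ as an odd derivation. Write
\[
x\cdot\theta_i=\sum_jA_{ij}(x)v_j .
\]
The equation $x\cdot\omega=0$ shows that the matrix $A(x)$ is skew-symmetric. Following the construction of the Thom form by Mathai and Quillen \cite{MQ}, put
\[
Q(x)=\frac12\sum_{i,j}A_{ij}(x)\,\partial_{\theta_i}\partial_{\theta_j},\qquad
\Theta_N(x)=e^{Q(x)}\,\theta_1\cdots\theta_{e_N}.
\]
The operator $Q(x)$ does not depend on the choice of generators in (\ref{omega}), so it is equivariant in $x$. The product $\theta_1\cdots\theta_{e_N}$ is invariant under $(G_N)_{ev}$, which acts with determinant one on both homogeneous components of $\g_N$. Thus $\Theta_N\in\mathcal D_N$. It has weight $e_N$ and is well defined up to a non-zero constant.

\begin{proposition}\label{thom}
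The element $\Theta_N$ is closed under $d+\omega$. The inclusion $R_N\Theta_N\subset\mathcal D_N$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Put $x_A=\sum A_{ij}(x)v_j\partial_{\theta_i}$. From
\[
[\partial_{\theta_i}\partial_{\theta_j},\omega]=v_j\partial_{\theta_i}-v_i\partial_{\theta_j}
\]
I get $[Q,\omega]=x_A$. Also $[Q,x_A]=0$. Therefore $e^Q\omega e^{-Q}=\omega+x_A$. The element $\Theta_N(x)$ does not involve the $v_i$, so $x$ acts on it as $x_A$. Hence
\[
(d+\omega)\Theta_N=e^Q\omega\,\theta_1\cdots\theta_{e_N}=0 .
\]

The complex $(D_N,\omega)$ is a tensor product of the complexes $(k[v_i,\theta_i],v_i\theta_i)$. Its cohomology is thus the line spanned by $\theta_1\cdots\theta_{e_N}$. Now filter $\mathcal D_N$ by the degree in $x$. Since $(G_N)_{ev}$ is reductive, the cohomology of the associated graded complex is $R_N\theta_1\cdots\theta_{e_N}$. This is the space of leading terms of $R_N\Theta_N$.
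\end{proof}

\begin{lemma}\label{pfaff}
Let $N\geq1$. If $W_1\neq0$, then $\delta\Theta_N=0$. If $W$ is purely even of dimension $2g$, then
\[
\delta\Theta_N=c_N\,z^g\prod_{i=1}^{N-1}(z+z_i)^{2g}\;\Theta_{N-1}
\]
for a constant $c_N\neq0$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the kernel of $\rho$ on $\g_N$. The decomposition $\g_N=\g_{N-1}\oplus\mathfrak m$ is orthogonal, and it is preserved by $x=x'\oplus x''$. Choose the generators (\ref{omega}) compatibly with it. Then $A(x)$ is block diagonal, with blocks $A(x'')$ and $A_{\mathfrak m}(x)$. Accordingly $\Theta_N(x)$ is the product of $\Theta_{N-1}(x'')$ and a similar factor for $\mathfrak m$. The map $\rho$ takes the constant term of the latter factor. So, up to a non-zero constant,
\[
\delta\Theta_N=\mathrm{Pf}(A_{\mathfrak m}(x))\,\Theta_{N-1},
\]
where the Pfaffian of a matrix of odd size is zero.

The identity element $1_{\mathfrak h}$ of $\mathfrak h$ lies in $\mathfrak m$ and commutes with $x$. If $w\in W^*$ is odd and non-zero, then $1_{\mathfrak h}\otimes w$ is an odd generator killed by $x$. In that case $A_{\mathfrak m}(x)$ is singular, and the Pfaffian vanishes.

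If $W$ is purely even, then $\g_N=q(N)$. The matrix $A_{\mathfrak m}(x)$ is that of the map $[x,\cdot]\otimes1$ from $\mathfrak m_{\bar1}\otimes W^*$ to $\mathfrak m_{\bar0}\otimes W^*$. By invariance it suffices to take $x=\mathrm{diag}(z,z_1,\ldots,z_{N-1})$. The bracket of two odd elements of $q(N)$ is, up to sign, the anticommutator of the corresponding matrices. The space $\mathfrak m_{\bar1}$ is spanned by the matrix units of the first row and the first column. On them the anticommutator with $x$ has the eigenvalue $2z$ once and each eigenvalue $z+z_i$ twice. So $\det A_{\mathfrak m}$ is a non-zero multiple of $\bigl(z\prod_i(z+z_i)^2\bigr)^{2g}$. The Pfaffian is its square root.
\end{proof}

\section{The cohomology of the BV-differential.\label{secH}}

\subsection{The main theorem.}

\begin{theorem}\label{main}
Let $m\geq0$, and let $t\in\mathbb Z$ in the odd case.
\begin{itemize}
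\item[(a)] Suppose that $l$ is odd, or that $l$ is even and $V_0\neq0$. Then $H_n(F^{(m)},\Delta)$ is dual to the part of weight $n$ of
\[
\bigoplus_{s=0}^m\Lambda^s(k[z])\otimes R_{m-s}\Theta_{m-s}.
\]
Consequently $P(y,u)$ is given by (\ref{Podd}) in the odd case and by (\ref{Peven}) in the even case.
\item[(b)] Suppose that $l$ is even and $\dim V=(0|2g)$. Put $\pi_N=\prod_{i,j=1}^N(z_i+z_j)^g$. Then $H_n(F^{(m)},\Delta)$ is dual to the part of weight $n$ of the cohomology of the subcomplex
\[
\bigoplus_{s=0}^m\Lambda^s(k[z])\otimes\pi_{m-s}R_{m-s}\ \subset\ \mathcal R_m .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{dual} and Proposition \ref{resolution}, $H_n(F^{(m)},\Delta)$ is dual to the cohomology of $\mathcal K_m$ in weight $n$. By Proposition \ref{thom} and Lemma \ref{pfaff},
\[
\mathcal T_m=\bigoplus_s\Lambda^s(k[z])\otimes R_{m-s}\Theta_{m-s}
\]
is a subcomplex of $\mathcal K_m$, on which the differential reduces to $\partial$. Filtering by $s$ and applying Proposition \ref{thom} again shows that its inclusion is a quasi-isomorphism.

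In case (a) one has $W_1\neq0$, so $\partial$ vanishes on $\mathcal T_m$ by Lemma \ref{pfaff}. The exterior algebra contributes the factor $\prod_{i\geq0}(1+yu^{\kappa i+2})$ to $P(y,u)$. The space $R_j\Theta_j$ contributes $y^ju^{e_j}/\prod_{i=1}^j(1-u^{\kappa i})$. Substituting the values of $\kappa$ and $e_j$ gives (\ref{Podd}) and (\ref{Peven}).

In case (b) one has
\[
\pi_N(z,z_1,\ldots,z_{N-1})=(2z)^g\prod_i(z+z_i)^{2g}\,\pi_{N-1},
\]
and $\pi_N$ has weight $2gN^2=e_N$. By Lemma \ref{pfaff}, after rescaling the $\Theta_N$ one after another, the substitution $\Theta_N\mapsto\pi_N$ identifies $\mathcal T_m$ with the stated subcomplex.
\end{proof}

\begin{corollary}\label{finite}
For every $N$, the cohomology of the invariant matrix complex $(C_N^{G_N},\Delta)$ is $\oplus_{m\leq N}H(F^{(m)},\Delta)$. In case (a) its Poincar\'e series is the sum of the coefficients of $y^0,\ldots,y^N$ in (\ref{Podd}) or (\ref{Peven}). In all cases of Theorem \ref{main}, the space $H(F,\Delta)$ is infinite-dimensional.
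\end{corollary}

\begin{proof}
The first two statements combine Theorems \ref{split} and \ref{main}. In case (a), already $H(F^{(1)})$ is infinite-dimensional.

In case (b) take $m=2$. The cocycles with $s=1$ are the symmetric polynomials in $z_1,z_2$ which are divisible by $z_2^g$. The cohomology at $s=1$ is therefore
\[
(z_1z_2)^gR_2/\pi_2R_2\simeq R_2/(z_1+z_2)^{2g}R_2,
\]
which is infinite-dimensional.
\end{proof}

\begin{example}
Let $l$ be odd, $\dim V=(1|1)$ and $t=0$. By the first Rogers-Ramanujan identity,
\begin{align*}
\sum_n\dim H_n(F,\Delta)\,u^n&=\prod_{i\geq0}\frac{1+u^{4i+2}}{(1-u^{20i+4})(1-u^{20i+16})}\\
&=1+u^2+u^4+2u^6+2u^8+\cdots.
\end{align*}
\end{example}

\begin{example}
The case $\dim V=(1|0)$ gives an independent check. Here $F$ is the polynomial algebra on the cyclic words of odd length. These generators are even, so $\Delta=0$. On the other hand, by Euler's identity the sum in (\ref{Peven}) equals $\prod_{i\geq1}(1+yu^{2i-1})$. So
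\[
P(1,u)=\prod_{i\geq1}(1+u^i)=\prod_{i\geq1}(1-u^{2i-1})^{-1},
\]
which is indeed the Hilbert series of $F$.
\end{example}

\begin{remark}
The ideals $\pi_NR_N$ in case (b) resemble the functional model of Feigin and Stoyanovsky \cite{FS} for principal subspaces, with $z_i+z_j$ in place of $z_i-z_j$. The Betti numbers for the ideal $\prod(z_i-z_j)^2R_N$ are the subject of \cite{BGK}. I have not obtained the analogous formula for case (b).
\end{remark}

\subsection{Non-integer values of $t$.\label{secNonint}}

The vanishing asserted in \cite{B} does hold for other values of the empty word.

\begin{theorem}
In the odd case, the complex $(F,\Delta)$ is acyclic if and only if $t\notin\mathbb Z$.
\end{theorem}

\begin{proof}
Integer values are covered by Corollary \ref{finite}. Write $\Delta_t$ for the operator. It depends polynomially on $t$.

Let $K$ be the free supercommutative algebra on the non-empty cyclic words in $V^*$. Then
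\[
F_n=(k[\mathbb S_n]\otimes V^{\otimes n})_{\mathbb S_n},\qquad K_n=(k[\mathbb S_n]\otimes V^{*\otimes n})_{\mathbb S_n}.
\]
The form $l$ defines a non-zero odd combination $\omega\in K_2$ of cyclic words. It can be taken as one of the free generators of $K$, so $(K,\omega)$ is acyclic.

Let $c(\sigma)$ be the number of cycles of a permutation $\sigma$. Define a pairing of $K_n$ with $F_n$ by
\[
\langle\sigma'\otimes\phi,\ \sigma\otimes w\rangle_t=\sum_{h\in\mathbb S_n}t^{c(\sigma'h\sigma h^{-1})}\langle\phi,hw\rangle .
\]
For a positive integer $t$, this is the pull-back under the trace maps of the pairing between $D_0$ and $C_0$, where $U_0=k^{t|0}$. Thus $\Delta_t$ is adjoint to the multiplication by $\omega$ for all positive integers $t$. By polynomiality the same holds for all $t\in k$.

By the classical content formula, the central element $\sum_\sigma t^{c(\sigma)}\sigma$ acts on the block $\lambda$ of $k[\mathbb S_n]$ by $\prod_{(i,j)\in\lambda}(t+j-i)$. For $t\notin\mathbb Z$ it is therefore invertible, and the pairing is non-degenerate. In that case $(F,\Delta_t)$ is dual to the acyclic complex $(K,\omega)$.
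\end{proof}

\end{document}
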